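\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\Ve}{V_{\mathrm{eff}}}
\newcommand{\negl}{O(\lambda^{-\infty})}

\title{Equivariant scaling asymptotics and Weyl laws on Grauert tube boundaries for arbitrary compact group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

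\begin{document}
\maketitle

\begin{abstract}
Let a compact Lie group $G$ act by isometries on a closed real-analytic Riemannian manifold $M$. Gallivanone and Paoletti found scaling asymptotics for the isotypical Poisson and Szeg\H{o} kernels on a Grauert tube boundary of $M$. They require a locally free action on the zero locus of the moment map, a time cut-off of short support, and special directions of displacement. We remove all three restrictions, and identify the leading term as a metaplectic kernel of the symplectic slice averaged over the stabilizer.

As an application, we determine the exact growth of the $L^p\to L^q$ norms of the smoothed isotypical projectors. We also prove, for every action, the equivariant Weyl law with the optimal remainder $O(\lambda^{\dim M/G-1})$, and the absence of logarithms in the equivariant heat trace, conjectured by Richardson.
\end{abstract}

\section{Introduction}

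Let $(M,\kappa)$ be a closed connected real-analytic Riemannian manifold of dimension $d=n+1\ge2$, with Laplacian $\Delta\ge 0$. Near $M$, the complexification $(\tilde M,J)$ carries a canonical strictly plurisubharmonic function $\rho$. The imaginary time exponential map identifies $\rho$ with the square norm on $T^*M$ \cite{gs,ls}. Fix a small $\tau>0$ and set
$$
X:=\{\rho=\tau^2\},\qquad \alpha:=\Im\,\partial\rho,\qquad \omega:=\tfrac12\,d\alpha .
$$
Then $\alpha$ restricts to a contact form on $X$. Its kernel $\cH$ is a complex vector bundle with metric $\omega(\cdot,J\cdot)$. If $\mathcal R$ is the Reeb field, the flow $\Gamma_t$ of $-\tau\mathcal R$ is the geodesic flow. We give $X$ the volume form $dV=\tau^{-1}|\alpha\wedge(d\alpha)^n|/n!$, as in \cite{gp}.

Let $\Pi$ be the Szeg\H{o} projector onto the Hardy space $H(X)$. Put $D:=-i\tau\mathcal R$, and let $\mathfrak D:=\Pi D\Pi$ act on $H(X)$. By a theorem of Boutet de Monvel \cite{bdm,leb}, every eigenfunction $\varphi$ of $\Delta$ has a holomorphic extension $\tilde\varphi$ to a fixed neighbourhood of $\{\rho\le\tau^2\}$.

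Suppose that a compact Lie group $G$, possibly disconnected, acts on $M$ by isometries. The action extends holomorphically, preserves $\rho$ and commutes with $\Gamma$. Its moment map is $\Phi^\xi:=-\alpha(\xi_{\tilde M})$, $\xi\in\mathfrak g$. Set
$$
Z:=\Phi^{-1}(0)\cap X,\qquad m:=\dim M/G .
$$
We assume $m\ge1$, which is equivalent to $Z\ne\emptyset$. This only excludes transitive actions, whose isotypical components are finite-dimensional.

Fix an irreducible representation $\nu$, with space $V_\nu$, character $\Xi_\nu$ and isotypical projector $p_\nu$. Let $\mu_j$ and $\lambda_j$ be the distinct eigenvalues of $\sqrt\Delta$ and $\mathfrak D$. Let $(\varphi_{j,k})_k$ and $(e_{j,k})_k$ be orthonormal bases of the $\nu$-isotypical parts of the respective eigenspaces. For $\chi\in C_c^\infty(\R)$, write $\hat\chi(\lambda)=(2\pi)^{-1/2}\int e^{-i\lambda t}\chi(t)\,dt$ and
\begin{align*}
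\Pi_{\chi,\nu,\lambda}(x,y)&:=\sum_{j,k}\hat\chi(\lambda-\lambda_j)\,e_{j,k}(x)\,\overline{e_{j,k}(y)},\\
P_{\chi,\nu,\lambda}(x,y)&:=\sum_{j,k}\hat\chi(\lambda-\mu_j)\,e^{-2\tau\mu_j}\,\tilde\varphi_{j,k}(x)\,\overline{\tilde\varphi_{j,k}(y)} .
\end{align*}
We drop the index $\nu$ when all isotypes are summed.

For trivial $G$, the study of these kernels goes back to Zelditch \cite{z07,z20}. Their scaling asymptotics are due to Chang and Rabinowitz \cite{cr1,cr2}, with refinements by Paoletti \cite{p24}. The equivariant case was treated by Gallivanone and Paoletti \cite{gp}, whose main expansion holds under three restrictions:
\begin{enumerate}
\item $G$ acts locally freely on $Z$;
\item $\supp\chi$ is short;
\item away from the diagonal, neither point is displaced along its orbit, and the second point is displaced in $\cH$ only normally to $Z$. The exponent is explicit only when the same holds for the first point.
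\end{enumerate}
The first condition fails for $SO(d)$ acting on $S^d$ when $d\ge3$. It also fails whenever $\dim G>0$ and $G$ fixes a geodesic pointwise.

For positive line bundles, the analogous theory at a regular value of the moment map is in \cite{mz,p08}. Galasso \cite{ga} has recently obtained scaling limits at singular points in that setting. They concern connected groups acting locally freely somewhere, near the diagonal and with bounded rescaled displacements. The average over the stabilizer in Theorem \ref{thm:main} is the counterpart of his formula. On a Grauert tube one must also deal with the geodesic flow, which is in general neither periodic nor holomorphic.

Our aim is to remove the three restrictions. To treat both kernels at once, let $\fP$ be the Poisson transform, $\fP\varphi=e^{-\tau\mu}\tilde\varphi|_X$ for $\sqrt\Delta\varphi=\mu\varphi$. The principal symbol of $\fP^*\fP$ has the form $b_P^2\,|\xi|^{-n/2}$, with $b_P$ a smooth positive function on $X\cong S^*M$ (see \S\ref{s:recall}). Throughout,
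$$
(K_{\chi,\nu,\lambda},\,b)\quad\text{denotes either}\quad(\Pi_{\chi,\nu,\lambda},\,1)\quad\text{or}\quad(\lambda^{n/2}P_{\chi,\nu,\lambda},\,b_P).
$$

\begin{thm}\label{thm:decay}
Let $y^{G\times\chi}:=\{g\Gamma_ty: g\in G,\ t\in\supp\chi\}$. For any $C,\epsilon>0$ we have $K_{\chi,\nu,\lambda}(x,y)=\negl$ as $\lambda\to+\infty$, uniformly for
$$
\max\big\{\dist(x,y^{G\times\chi}),\ \dist(x,Z),\ \dist(y,Z)\big\}\ge C\lambda^{\epsilon-1/2}.
$$
\end{thm}

The scale is the same as in \cite{gp}, although $\Phi$ may now vanish to second order at points of $Z$.

\subsection{Scaling asymptotics}

Let $x\in Z$. Since $\alpha$ vanishes on the orbit $Gx$, the space $V_x:=T_x(Gx)$ is an isotropic subspace of $\cH_x$. Put $d_x:=\dim V_x$. There is an orthogonal decomposition
$$
\cH_x=V_x\oplus JV_x\oplus N_x,\qquad v=v^v+v^t+v^h,
$$
in which $N_x\cong V_x^\omega/V_x$ is the symplectic slice. Let $\Ve(x)$ be the volume of $Gx$ for the metric of $\cH$, or its cardinality if $d_x=0$. Set
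$$
E(v):=\exp\big(-\|v^t\|^2+i\,\omega(v^v,v^t)\big),\qquad
\psi_2(v,w):=-i\,\omega(v,w)-\tfrac12\|v-w\|^2 .
$$

\begin{defn}
Let $A$ be a symplectic isomorphism between Hermitian vector spaces. In unitary coordinates write $Az=A_+z+A_-\bar z$. The \emph{metaplectic kernel} of $A$ is $\cM_A:=|\det A_+|^{-1/2}e^{\Psi_A}$, where
$$
\Psi_A(z,w):=\tfrac12\,z\cdot\overline{A_-}A_+^{-1}z+\bar w\cdot A_+^{-1}z-\tfrac12\,\bar w\cdot A_+^{-1}A_-\bar w-\tfrac12\|z\|^2-\tfrac12\|w\|^2 .
$$
For unitary $A$, this gives $\cM_A(z,w)=e^{\psi_2(z,Aw)}$.
\end{defn}

Given $x_1,x_2\in Z$, let
$$
G_t:=\{k\in G:\ k\Gamma_tx_2=x_1\},\qquad \mathcal T:=\{t\in\R:\ G_t\neq\emptyset\}.
$$
If $\mathcal T$ is non-empty, it is a coset of the closed group $\{t:\Gamma_tx_2\in Gx_2\}$. This group is discrete because $\mathcal R$ is not tangent to $Gx_2$. For $t\in\mathcal T$, the set $G_t$ is a coset of the stabilizer $G_{x_1}$, and we give it the invariant probability measure $dk$. For $k\in G_t$, the symplectic map $A_{k,t}:=d(k\Gamma_t):\cH_{x_2}\to\cH_{x_1}$ sends $V_{x_2}$ to $V_{x_1}$. It therefore induces a symplectic map $A^{\rm red}_{k,t}:N_{x_2}\to N_{x_1}$.

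We use the normal Heisenberg coordinates of \cite{p24}, written $x+(\theta,v)$ with $(\theta,v)\in\R\times\cH_x$. Put
$$
x_{j,\lambda}:=x_j+\sqrt{\tau/\lambda}\;(\theta_j,v_j),\qquad Y:=(\theta_1,v_1,\theta_2,v_2).
$$

\begin{thm}\label{thm:main}
Let $\chi\in C_c^\infty(\R)$ and $x_1,x_2\in Z$ be arbitrary. Fix $C>0$, $\epsilon\in(0,1/6)$ and $N\ge1$. Uniformly for $\|Y\|\le C\lambda^\epsilon$, and up to $\negl$,
\begin{multline*}
K_{\chi,\nu,\lambda}(x_{1,\lambda},x_{2,\lambda})
=\frac{\dim\nu}{\sqrt{2\pi}}\Big(\frac{\lambda}{2\pi\tau}\Big)^{n-d_{x_1}/2}
\frac{b(x_1)\,b(x_2)}{\sqrt{\Ve(x_1)\Ve(x_2)}}\\
\times e^{i\sqrt{\lambda/\tau}\,(\theta_1-\theta_2)}\,E(v_1)\overline{E(v_2)}
\sum_{t\in\mathcal T\cap\supp\chi}\varsigma_t\,e^{-i\lambda t}\int_{G_t}\cM_{A^{\rm red}_{k,t}}(v_1^h,v_2^h)\\
\times\Big[\chi(t)\,\overline{\Xi_\nu(k)}+\sum_{j=1}^{N-1}\lambda^{-j/2}F_{j}(t,k;Y)+O\big(\lambda^{-N/2}(1+\|Y\|)^{3N}\big)\Big]\,dk .
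\end{multline*}
Here $F_j$ is smooth in $k$, and is a polynomial in $Y$ of degree $\le 3j$ and parity $j$. The constants $\varsigma_t$ have modulus one and do not depend on $\chi$ or $\nu$. If $x_1=x_2$, then $\varsigma_0=1$.
\end{thm}

When $G_{x_1}$ is finite, the integral is a finite average. If moreover $\supp\chi$ is short, we obtain the expansions of \cite{gp}, now in all directions and with an explicit exponent. As there, $\nu$ is fixed and the phases $\varsigma_t$ are not computed.

\begin{rem}\label{rem:const}
Two normalizations differ from those stated in \cite{gp}. First, for trivial $G$ our leading term contains the factor $|\det A_+|^{-1/2}$. It is forced by unitarity (Proposition \ref{prop:free}). Second, $b_P^2$ need not equal its flat value $(\pi\tau)^{n/2}$. On the unit sphere $S^3$, the eigenvalue $l^2-1$ has multiplicity $l^2$, and the addition formula gives $\sum|\tilde\varphi|^2=l\sinh(2l\tau)/(\vol(S^3)\sinh2\tau)$ on $X$. Hence $b_P^2=2\pi\tau^2/\sinh 2\tau$. Our proofs use neither constant from \cite{gp}.
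\end{rem}

\subsection{Applications}

\subsubsection{Operator norm estimates}

The growth of the kernels is governed by the smallest orbits in $Z$. Put
$$
d_0:=\min_{x\in Z}d_x,\qquad\Lambda:=\lambda^{\,n-d_0/2}.
$$

\begin{thm}\label{thm:norm}
For $1\le p\le q\le\infty$ and $\lambda\ge1$ we have
$$\|K_{\chi,\nu,\lambda}\|_{L^p\to L^q}\le C\Lambda^{1/p-1/q}.$$
Suppose that $\nu$ occurs in $L^2(M)$, that $\supp\chi$ is close enough to $0$, and that $\chi(0)\ne0$. Then there is $c>0$ such that, for all large $\lambda$,
$$
\sup_{x\in X}|K_{\chi,\nu,\lambda}(x,x)|\ge c\Lambda,\qquad
\|\Pi_{\chi,\nu,\lambda}\|_{L^p\to L^q}\ge c\Lambda^{1/p-1/q}.
$$
\end{thm}

The upper bound is in \cite{cr2} for trivial $G$, and in \cite{gp} for actions that are locally free on $Z$.

\subsubsection{Equivariant Weyl laws}

The power of $\lambda$ in Theorem \ref{thm:main} jumps from one stratum of $Z$ to another. One might therefore expect logarithms to appear after integration over $X$. They do not, and this has nothing to do with analyticity.

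\begin{thm}\label{thm:weyl}
Let $G$ act by isometries on a smooth closed connected Riemannian manifold $M$, with $m\ge1$. Let $Q$ be a $G$-invariant, self-adjoint, classical pseudodifferential operator of order one with positive principal symbol. Let $N_\nu(\lambda)$ count its eigenvalues $\le\lambda$ on $L^2(M)_\nu$, with multiplicity.
\begin{enumerate}
\item If $\supp\chi$ is close enough to $0$ and $B$ is a classical pseudodifferential operator of order $\beta\in\R$, then
$$
\tr\big(B\,\hat\chi(\lambda-Q)\,p_\nu\big)\sim\sum_{j\ge0}c_j\,\lambda^{\beta+m-1-j}\qquad(\lambda\to+\infty).
$$
\item $N_\nu(\lambda)=c\,\lambda^m+O(\lambda^{m-1})$ for some constant $c$.
\item $\tr(e^{-s\Delta}p_\nu)\sim\sum_{j\ge0}a_j\,s^{(j-m)/2}$ as $s\to0^+$.
\end{enumerate}
\end{thm}

For $Q=\sqrt\Delta$, Donnelly \cite{do} and Br\"uning and Heintze \cite{bh1} proved
\begin{equation}\label{eq:donnelly}
N_\nu(\lambda)=\big(C_\nu+o(1)\big)\lambda^m,\qquad C_\nu:=\frac{\dim\nu\cdot\dim V_\nu^{H}}{(2\pi)^m}\,\vol(\mathbb B^m)\,\vol(M/G),
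\end{equation}
where $H$ is a principal stabilizer and $\mathbb B^m$ is the unit ball. Remainders were studied in \cite{bh1,br}. Ramacher \cite{ra} obtained $O(\lambda^{m-1}(\log\lambda)^L)$, with $L$ depending on the orbit types. To our knowledge, every earlier estimate valid for general actions loses at least one logarithm. The remainder in statement 2 cannot be replaced by $o(\lambda^{m-1})$: on a round sphere, $N_\nu$ has only $O(\lambda)$ jumps in $[0,\lambda]$.

Br\"uning and Heintze \cite{bh2} expanded the equivariant heat trace in powers of $s^{1/2}$ and $\log s$. The logarithms were known to vanish for connected groups of rank one \cite{bh2}, and in constant curvature \cite{bsc}. Richardson \cite[\S2]{ri} conjectured that they always vanish, and statement 3 proves this. We make no claim about the parity assertion that accompanies his conjecture.

\begin{cor}\label{cor:weyl}
If $\supp\chi$ is close enough to $0$ and $f\in C^\infty(X)$, then
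$$
\int_Xf(x)\,K_{\chi,\nu,\lambda}(x,x)\,dV(x)\sim\sum_{j\ge0}c_j(f)\,\lambda^{m-1-j}.
$$
The number of eigenvalues $\le\lambda$ of $\mathfrak D$ on $H(X)_\nu$ is $C_\nu\lambda^m+O(\lambda^{m-1})$.
\end{cor}

In \cite{gp}, this Weyl law is proved when $G$ acts freely on $Z$.

\section{Preliminaries}

We write $R_k$ for any smooth function vanishing to order $k$ at the origin.

\subsection{Known results}\label{s:recall}

(A) \emph{The Szeg\H{o} kernel} \cite{bs}, \cite[\S3]{p24}. Modulo a smooth kernel,
$$\Pi(x,y)=\int_0^\infty e^{iu\psi(x,y)}s(x,y,u)\,du .$$
Here $s$ is an elliptic classical symbol of order $n$, and $\Im\psi\ge c\dist(x,y)^2$. In normal Heisenberg coordinates at $x$ we have $\alpha=d\theta+\omega(v,dv)+R_2$. At the origin, $dV=2^n\tau^{-1}d\theta\,dv$. Moreover,
\begin{equation}\label{eq:psi}
i\psi\big(x+(\theta,v),x+(\theta',v')\big)=i(\theta-\theta')-\frac{(\theta-\theta')^2}{4\tau^2}+\psi_2(v,v')+R_3 .
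\end{equation}

(B) \emph{The Poisson transform} \cite{bdm,bg,leb}, \cite[\S3]{z07}. For every $s$, $\fP$ is an equivariant isomorphism from the Sobolev space $W^s(M)$ onto the CR distributions in $W^{s+n/4}(X)$. The operator $\fP^*\fP$ is a positive elliptic classical pseudodifferential operator of order $-n/2$. Let $L$ be a differential operator of order $l$ on $X$. Then $\fP^*L\fP$ is classical of order $l-n/2$, and its principal symbol is $\sigma(\fP^*\fP)\,\sigma(L)|_{\R_+\alpha}$. Here the cone $\R_+\alpha$ is identified with $T^*M\setminus0$, in such a way that $\sigma(D)=|\xi|$.

(C) \emph{Dynamical Toeplitz operators} (Zelditch \cite{z20}; see \cite[\S3.1, \S5]{gp}). Let $U(t)$ be $e^{it\mathfrak D}\Pi$ or $\fP e^{it\sqrt\Delta}\fP^*$. Modulo a kernel smooth in $(t,x,y)$,
$$
U(t;x,y)=\int_X\int_0^\infty\Pi(x,z)\,e^{iu'\psi(\Gamma_{-t}z,y)}\,r_t(z,y,u')\,du'\,dV(z).
$$
The symbol $r_t$ is classical and smooth in $t$, of order $n$ or $n/2$ respectively. It is elliptic where $z=\Gamma_ty$.

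(D) \emph{Complex stationary phase} \cite{ms}, \cite[\S7.7]{ho}. Let $f(w,p)$ be smooth, with $w\in\R^l$ and $\Re f\le0$. Suppose that $f(\cdot,0)$ has a non-degenerate critical point at $w=0$, with $\Re f(0,0)=0$. For a classical amplitude $a$ supported near the origin,
$$\int e^{\lambda f}a\,dw=\lambda^{-l/2}e^{\lambda f^0(p)}a^0(p,\lambda)+\negl ,$$
where $\Re f^0\le0$ and $a^0$ is classical. Suppose that for some $p$ the critical point is real and $\Re f=0$ there. Then the Taylor series of $f^0$ at $p$ is the formal critical value of $f$, and the leading coefficient of $a^0(p,\lambda)$ is given by the Gaussian integral of the Hessian.

\subsection{The action in Heisenberg local coordinates}

The following formulae are essentially in \cite[\S2]{gp}. We include a proof to make clear that no freeness is needed.

\begin{lem}\label{lem:coord}
Let $F$ be a diffeomorphism of $X$ preserving $\alpha$, with $F(y)=x$. Then
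\begin{align*}
F\big(y+(\theta,v)\big)&=x+\big(\theta+R_3,\ dF(v)+R_2\big),\\
\Gamma_s\big(x+(\theta,v)\big)&=x+\big(\theta-\tau s+R_3,\ v+R_2\big).
\end{align*}
If $x\in Z$, $\xi\in\mathfrak g$ and $a:=\xi_X(x)$, then
$$
e^{-\xi}\big(x+(\theta,v)\big)=x+\big(\theta+\omega(a,v)+R_3,\ v-a+R_2\big).
$$
The variables of the remainders include $s$ and $\xi$.
\end{lem}

\begin{proof}
The map $dF$ preserves $\mathcal R$, $\cH$ and $\omega$. So the identity $F^*\alpha=\alpha$ reduces to $d(\theta\circ F-\theta)=R_2$, which gives the first formula. Next, $\alpha(\mathcal R)=1$ gives $d\theta(\mathcal R)=1+R_2$, and the second formula follows. Finally, $\alpha(\xi_X)$ vanishes at $x$ and has differential $-2\omega(\xi_X,\cdot)$. Hence $d\theta(\xi_X)=-\omega(a,v)+O(|\xi|\,\|(\theta,v)\|^2)$. Integrate this, using $\omega(a,a)=0$.
\end{proof}

\subsection{Reduction of metaplectic kernels}

Let $H$ be a Hermitian space of dimension $n$, with the measure $\pi^{-n}dv$. The Fock space $\mathcal F(H)\subset L^2(H)$ consists of the functions $f(v)e^{-\|v\|^2/2}$ with $f$ holomorphic. Its reproducing kernel is $e^{\psi_2}$. The operators $W_af(v):=e^{i\omega(a,v)}f(v-a)$ act irreducibly on it. The function $\cM_A$ is the kernel of a unitary map satisfying $\cM_AW_a=W_{Aa}\cM_A$ \cite[Ch.~4]{fo}. It follows that
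\begin{equation}\label{eq:gauss}
\Re\Psi_A(v,w)=\Re\Psi_A(v-Aw,0)\le-c\,\|v-Aw\|^2 .
\end{equation}
The Gaussian integral $\int e^{\psi_2(v,u)+\psi_2(A^{-1}u,w)}du$ is the kernel of another such intertwiner (compare \cite{da}). By Schur's lemma,
\begin{equation}\label{eq:crit}
\Psi_A(v,w)\ \text{ is the critical value of }\ u\mapsto\psi_2(v,u)+\psi_2(A^{-1}u,w).
\end{equation}

\begin{lem}\label{lem:red}
Let $A:H_2\to H_1$ be symplectic. Let $V_j\subset H_j$ be isotropic subspaces of dimension $r$ with $AV_2=V_1$, and put $\delta:=|\det(A|_{V_2})|$. Then
$$
\int_{V_1}e^{i\omega(a,v_1)}\cM_A(v_1-a,v_2)\,da=\varsigma\,(2\pi)^{r/2}\delta^{1/2}\,E(v_1)\overline{E(v_2)}\,\cM_{A^{\rm red}}(v_1^h,v_2^h)
$$
with $|\varsigma|=1$. The number $\varsigma$ is unchanged if $A$ is composed on the left with a unitary map preserving $V_1$. It equals $1$ if $A$ is unitary.
\end{lem}

\begin{proof}
For $A=I$, the exponent is
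$$
i\omega(a,v_1^t+v_2^t)-\tfrac12\|v_1^v-v_2^v-a\|^2-\tfrac12\|v_1^t-v_2^t\|^2-\tfrac12\|v_1^h-v_2^h\|^2-i\omega(v_1,v_2).
$$
Integration in $a$ gives the claim with $\varsigma=1$.

We restate this case in terms of operators. For a Schwartz function $f\in\mathcal F(H_j)$ and $w$ in the slice $N_j$, put
$$
T_jf(w):=\pi^{-r}\int_{V_j\oplus JV_j}\overline{E(u)}\,f(u+w)\,du .
$$
Then $T_j$ has dense range in $\mathcal F(N_j)$, and $T_jW_{a+w}=W_wT_j$ for $a\in V_j$, $w\in N_j$. The case $A=I$ says that
$$\mathcal A_j:=\int_{V_j}W_a\,da=(2\pi)^{r/2}\,T_j^*T_j .$$

By (\ref{eq:gauss}), $\cM_A$ preserves Schwartz functions. A change of variables gives $\cM_A^*\mathcal A_1\cM_A=\delta\mathcal A_2$, that is, $\|T_1\cM_Af\|^2=\delta\|T_2f\|^2$. Hence $T_1\cM_A=\delta^{1/2}LT_2$ for a unitary map $L:\mathcal F(N_2)\to\mathcal F(N_1)$. This map intertwines $W_w$ with $W_{A^{\rm red}w}$, so $L=\varsigma\,\cM_{A^{\rm red}}$. Therefore
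$$\mathcal A_1\cM_A=\varsigma\,(2\pi)^{r/2}\delta^{1/2}\,T_1^*\cM_{A^{\rm red}}T_2 ,$$
which is the stated identity of kernels. The assertions on $\varsigma$ follow by evaluating at $v_1=v_2=0$.
\end{proof}

\subsection{The action-free kernel}

The next statement puts the expansions of \cite{cr2,p24,gp} in a form that can be integrated over $G$.

\begin{prop}\label{prop:free}
Let $I$ be a compact interval containing $\supp\chi$ in its interior.
\begin{enumerate}
\item We have $K_{\chi,\lambda}(x,y)=\negl$, uniformly where $\dist(x,\Gamma_ty)\ge C\lambda^{\epsilon-1/2}$ for all $t\in\supp\chi$.
\item Suppose that $I$ is shorter than every period of $\Gamma$. Let $t_0\in I$, $x_0=\Gamma_{t_0}y_0$ and $A:=d_{y_0}\Gamma_{t_0}|_{\cH}$. Near $(x_0,y_0)$,
$$K_{\chi,\lambda}=\lambda^ne^{\lambda S}a+\negl,\qquad a\sim\sum_{j\ge0}\lambda^{-j}a_j ,$$
where $\Re S\le0$ and
\begin{gather*}
S\big(x_0+(\theta_1,v_1),y_0+(\theta_2,v_2)\big)=-it_0+\frac{i(\theta_1-\theta_2)+\Psi_A(v_1,v_2)}{\tau}+R_3,\\
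a_0(x_0,y_0)=\varsigma\,\frac{\chi(t_0)}{\sqrt{2\pi}}\,\frac{b(x_0)\,b(y_0)}{(2\pi\tau)^n\,|\det A_+|^{1/2}} .
\end{gather*}
Here $|\varsigma|=1$, $\varsigma$ is independent of $\chi$, and $\varsigma=1$ if $t_0=0$.
\item Uniformly on $X\times X$,
$$|K_{\chi,\lambda}(x,y)|\le C\lambda^{n+1/2}\int_Ie^{-c\lambda\dist(x,\Gamma_ty)^2}dt+\negl .$$
\end{enumerate}
\end{prop}

\begin{proof}
Insert (A) and (C) in $(2\pi)^{-1/2}\int e^{-i\lambda t}\chi(t)U(t)\,dt$, and rescale $u$ and $u'$ by $\lambda$. For both kernels we obtain $\lambda^{2n+2}$ times an integral in $(t,z,u,u')$, with exponent $\lambda f$, where
$$
f=iu\,\psi(x,z)+iu'\,\psi(\Gamma_{-t}z,y)-it .
$$
We may restrict $z$ to a small neighbourhood of $x$, and $\Gamma_{-t}z$ to a small neighbourhood of $y$. There $-i\partial_tf$ is close to $\tau u'-1$, and $-i\mathcal R_zf$ is close to $u'-u$, with errors small compared with $u+u'$. Integration by parts thus confines $(u,u')$ to a compact neighbourhood of $(1/\tau,1/\tau)$ in $(0,\infty)^2$. On that set $\Re f\le-c\dist(x,\Gamma_ty)^2$, which proves statement 1.

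In statement 2, at $(x,y)=(x_0,y_0)$ the only critical point with $\Re f=0$ is $(t_0,x_0,1/\tau,1/\tau)$. Write $t=t_0+s$ and $z=x_0+(\theta,w)$. Put $\eta:=\theta_1-\theta$ and $\eta':=\theta+\tau s-\theta_2$. By (\ref{eq:psi}) and Lemma \ref{lem:coord},
\begin{multline*}
f=-it_0+\frac{i(\theta_1-\theta_2)}\tau+i\Big(u-\frac1\tau\Big)\eta+i\Big(u'-\frac1\tau\Big)\eta'-\frac{\eta^2+\eta'^2}{4\tau^3}\\
+\frac{\psi_2(v_1,w)+\psi_2(A^{-1}w,v_2)}\tau+R_3 .
\end{multline*}
The Hessian in the $2n+4$ variables $(\eta,\eta',u,u',w)$ is non-degenerate. So (D) and (\ref{eq:crit}) give the form of $K_{\chi,\lambda}$ and the expansion of $S$. They also give
$$a_0(\Gamma_ty,y)=(2\pi)^{-1/2}(2\pi\tau)^{-n}\chi(t)\,\gamma_t(y),$$
with $\gamma$ smooth, nowhere zero and independent of $\chi$.

By (\ref{eq:gauss}), $\Re S$ has a non-degenerate maximum $0$ transversally to the submanifold $\{(\Gamma_ty,y)\}$. Locally, then, $\Re S\le-c\min_t\dist(x,\Gamma_ty)^2$. Statement 3 follows by compactness and a partition of unity in $t$.

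It remains to find $|\gamma|$. Define $\tilde\chi$ by $\hat{\tilde\chi}=|\hat\chi|^2$, so that $\tilde\chi(0)=(2\pi)^{-1/2}\int|\chi|^2$. We claim that
\begin{equation}\label{eq:unit}
\int_X|K_{\chi,\lambda}(x,y)|^2\,b(x)^{-2}\,dV(x)=K_{\tilde\chi,\lambda}(y,y)+o(\lambda^n).
\end{equation}
For $\Pi_{\chi,\lambda}$ this holds exactly. For $P_{\chi,\lambda}$, put $\phi:=\hat\chi(\lambda-\sqrt\Delta)\fP^*\delta_y$. The left side is $\lambda^n\langle\fP^*b^{-2}\fP\phi,\phi\rangle$, and $K_{\tilde\chi,\lambda}(y,y)=\lambda^{n/2}\|\phi\|^2$. By (B), $\fP^*b^{-2}\fP$ has principal symbol $|\xi|^{-n/2}$. Up to a negligible error, $\phi$ has spectrum in $|\mu-\lambda|\le\lambda^{1/2}$. This proves (\ref{eq:unit}).

Unitarity of $\cM_A$ gives $\int e^{2\Re\Psi_A(v,0)}dv=\pi^n|\det A_+|$. Along the orbit of $y$ we have $dV=2^ndt\,dv$. So Laplace's method turns (\ref{eq:unit}) into
$$
\int|\chi(t)|^2\,|\gamma_t(y)|^2\,|\det(d_y\Gamma_t)_+|\;b(\Gamma_ty)^{-2}\,dt=\gamma_0(y)\int|\chi(t)|^2\,dt .
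$$
As $\chi$ is arbitrary, $|\gamma_t(y)|^2|\det(d_y\Gamma_t)_+|=\gamma_0(y)\,b(\Gamma_ty)^2$. Taking $t=0$ gives $\gamma_0=b^2$, and the formula for $a_0$ follows.
\end{proof}

\section{Proof of Theorem \ref{thm:decay}}

With $dg$ the Haar probability measure,
\begin{equation}\label{eq:avg}
K_{\chi,\nu,\lambda}(x,y)=\dim\nu\int_G\overline{\Xi_\nu(g)}\,K_{\chi,\lambda}(g^{-1}x,y)\,dg .
\end{equation}
So the decay away from $y^{G\times\chi}$ follows from Proposition \ref{prop:free}(1).

For the decay away from $Z$, we push the point into the tube along the complexified action. This idea goes back to Guillemin and Sternberg \cite{gst}. Identify $\mathfrak g$ with its dual by an invariant metric, and use the K\"ahler metric $d\alpha(\cdot,J\cdot)$ on $\tilde M$. Where $\Phi(z)\ne0$, put $\xi(z):=\Phi(z)/|\Phi(z)|$. The next lemma is a version of Neeman's inequality \cite{ne}.

\begin{lem}\label{lem:neeman}
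On $\{\rho\le\tau^2,\ \Phi\neq 0\}$ we have $|\Phi(z)|\le C\,|\xi(z)_{\tilde M}(z)|^2$.
\end{lem}

\begin{proof}
Suppose not. Choose $z_j$ such that $|(\xi_j)_{\tilde M}(z_j)|^2/|\Phi(z_j)|\to0$, where $\xi_j:=\xi(z_j)$. By equivariance we may assume that all $\xi_j$ lie in the Lie algebra $\mathfrak t$ of a maximal torus. By compactness we may assume $z_j\to z$ and $\xi_j\to\xi$. Then $\xi_{\tilde M}(z)=0$, and $|\Phi(z_j)|\le2\Phi^\xi(z_j)$ for large $j$.

By the slice theorem, there are coordinates at $z$ in which each $\eta\in\mathfrak t$ translates some real coordinates and rotates complex coordinates $y_l$ with speeds $w_l(\eta)$. The $w_l$ are linear forms, and $\xi$ has no translation part. Let $\mathcal I:=\{l:w_l(\xi)\ne0\}$. For large $j$,
$$|(\xi_j)_{\tilde M}(z_j)|^2\ge c\sum_{l\in\mathcal I}|y_l(z_j)|^2 .$$
The field $\xi_{\tilde M}$ vanishes on $\{y_l=0,\ l\in\mathcal I\}$. Hence so do $\Phi^\xi=-\alpha(\xi_{\tilde M})$ and $d\Phi^\xi=d\alpha(\xi_{\tilde M},\cdot)$. Thus $|\Phi^\xi|\le C\sum_{\mathcal I}|y_l|^2$, a contradiction.
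\end{proof}

\begin{proof}[Proof of the decay away from $Z$]
Let $x\in X\setminus Z$. Solve $\dot z=-J\,\xi(z)_{\tilde M}(z)$ with $z_0=x$, and stop the path if it reaches $\Phi^{-1}(0)$. Put $f(s):=|\Phi(z_s)|$. Since $\Phi^\xi=\frac12d\rho(J\xi_{\tilde M})$, Lemma \ref{lem:neeman} gives
$$
\frac{d}{ds}\rho(z_s)=-2f,\qquad -f'=|\dot z|^2\ge cf .
$$
So the path stays in the closed tube. Its length after time $s$ is at most $\int_s^\infty(-f')(cf)^{-1/2}\le C\sqrt{f(s)}$, and it converges to a point of $\Phi^{-1}(0)$.

Let $\delta:=\int_0^1f\,ds$. Then $f(1)\le\delta$ and $\rho(z_1)=\tau^2-2\delta$. By the Cauchy--Schwarz inequality and an integration by parts,
$$
\Big(\int_0^1|\dot z|\,ds\Big)^2\le\int_0^1(s+\delta)(-f')\,ds\int_0^1\frac{ds}{s+\delta}\le\delta\,\big(1+f(0)\big)\log(1+1/\delta).
$$
The set $\Phi^{-1}(0)$ is conic in $T^*M$, so we obtain $\dist(x,Z)^2\le C\delta\log(2+1/\delta)$. In particular, if $\dist(x,Z)\ge C\lambda^{\epsilon-1/2}$, then $\delta\ge\lambda^{\epsilon-1}$ for large $\lambda$.

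Let $u_k:=e_{j,k}$, extended holomorphically to the tube, and put $F_j:=\sum_k|u_k|^2$. The field $\xi_{\tilde M}$ acts on the vector $(u_k)$ by a matrix of norm at most $C_\nu|\xi|$. By holomorphy, $J\xi_{\tilde M}$ acts by $i$ times that matrix. Hence
\begin{equation}\label{eq:gron}
|\xi_{\tilde M}F_j|,\ \ |J\xi_{\tilde M}F_j|\le 2C_\nu|\xi|\,F_j ,
\end{equation}
and so $F_j(x)\le e^{2C_\nu}F_j(z_1)$.

Holomorphic functions on the tube are harmonic. The standard bounds on the Poisson kernel of the Dirichlet problem give, for every integer $s\ge0$,
$$|u_k(z_1)|\le C_s\,\delta^{-2d-s}\,\|u_k\|_{W^{-s}(X)} .$$
For large $\lambda_j$ we have $u_k=\lambda_j^{-s}\mathfrak D^su_k$, so $\|u_k\|_{W^{-s}}\le C_s\lambda_j^{-s}$. The multiplicities grow polynomially. Therefore $F_j(x)=\negl$, uniformly for $\lambda/2\le\lambda_j\le2\lambda$.

The remaining $j$ contribute negligibly, because $\hat\chi$ decays rapidly and $\sup_XF_j$ grows polynomially. Since
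$$|\Pi_{\chi,\nu,\lambda}(x,y)|\le\sum_j|\hat\chi(\lambda-\lambda_j)|\,F_j(x)^{1/2}F_j(y)^{1/2},$$
the claim follows in either variable. For $P_{\chi,\nu,\lambda}$, take $u_k:=e^{-\tau\mu_j}\tilde\varphi_{j,k}$. The bound $\|u_k\|_{W^{-s}}\le C_s\mu_j^{-s}$ then follows from (B), and the argument is unchanged.
\end{proof}

\section{Scaling asymptotics}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The set $\mathcal T$ is closed and discrete, and the kernel is linear in $\chi$. By a partition of unity, we may assume that Proposition \ref{prop:free}(2) applies and that $\supp\chi$ contains at most one point $t\in\mathcal T$. If it contains none, Theorem \ref{thm:decay} gives $\negl$.

Otherwise, put $r:=d_{x_1}$, and let $\mathfrak m$ be a complement to the Lie algebra of $G_{x_1}$ in $\mathfrak g$. For $(x,y)$ near $(x_1,x_2)$, only a small neighbourhood of $G_t$ contributes to (\ref{eq:avg}), by Proposition \ref{prop:free}(1). We parametrize it by
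$$g=e^\xi k,\qquad k\in G_t,\quad\xi\in\mathfrak m .$$
We use $a:=\xi_X(x_1)\in V_{x_1}$ as a coordinate on $\mathfrak m$. The Haar measure is then $(1+R_1)\,da\,dk/\Ve(x_1)$.

For every $k\in G_t$ we have $k^{-1}x_1=\Gamma_tx_2$. So we may use Proposition \ref{prop:free}(2) at the single pair $(\Gamma_tx_2,x_2)$. Take $x=x_1+(\theta_1,v_1)$ and $y=x_2+(\theta_2,v_2)$. By Lemma \ref{lem:coord},
$$
g^{-1}x=\Gamma_tx_2+\big(\theta_1+\omega(a,v_1)+R_3,\ (dk)^{-1}(v_1-a)+R_2\big).
$$
By (\ref{eq:crit}), $\Psi_A(u^{-1}v,w)=\Psi_{uA}(v,w)$ for unitary $u$. Hence, smoothly in $k$,
$$
S(g^{-1}x,y)=-it+\frac{i(\theta_1-\theta_2)+i\omega(a,v_1)+\Psi_{A_{k,t}}(v_1-a,v_2)}{\tau}+R_3 .
$$

At $(x,y)=(x_1,x_2)$, the point $a=0$ is critical for every $k$. By (\ref{eq:gauss}), its Hessian has negative definite real part. We apply (D) \emph{in the variable $a$ only}, with $(k,x,y)$ as parameters. Thus we never need the critical set in all the group variables, which changes dimension as $(x,y)$ varies. After a finite partition of unity on $G_t$, we find that on a fixed neighbourhood of $(x_1,x_2)$ the kernel is, up to $\negl$, a finite sum of terms
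\begin{equation}\label{eq:unresc}
\lambda^{n-r/2}\int_{G_t}e^{\lambda\tilde S(k;x,y)}\,\tilde a(k;x,y,\lambda)\,dk
\end{equation}
with $\tilde a$ classical. The $2$-jet of $\tilde S$ at $(x_1,x_2)$, and the leading coefficient of $\tilde a$ there, are obtained by integrating the quadratic part above exactly.

Now set $(x,y)=(x_{1,\lambda},x_{2,\lambda})$. Keeping only those two pieces of data gives
\begin{multline*}
\frac{\dim\nu}{\sqrt{2\pi}}\Big(\frac{\lambda}{2\pi\tau}\Big)^{n}\Big(\frac\tau\lambda\Big)^{r/2}\frac{\varsigma\,b(x_1)b(x_2)}{\Ve(x_1)}\;e^{-i\lambda t+i\sqrt{\lambda/\tau}\,(\theta_1-\theta_2)}\\
\times\int_{G_t}\chi(t)\,\overline{\Xi_\nu(k)}\int_{V_{x_1}}e^{i\omega(a,v_1)}\cM_{A_{k,t}}(v_1-a,v_2)\,da\,dk .
\end{multline*}
Here we used the $G$-invariance of $b$. The map $\Gamma_t$ is an equivariant diffeomorphism from $Gx_2$ onto $Gx_1$, so its Jacobian is constant. Hence
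$$|\det(A_{k,t}|_{V_{x_2}})|=\Ve(x_1)/\Ve(x_2).$$
Two elements of $G_t$ differ by an element of $G_{x_1}$, which acts unitarily and preserves $V_{x_1}$. Lemma \ref{lem:red} therefore applies with a phase independent of $k$, and it gives the stated leading term.

It remains to expand the rest of (\ref{eq:unresc}) by Taylor's formula. The remaining part of $\lambda\tilde S$ consists of terms $\lambda^{1-l/2}q_l(Y)$ with $l\ge3$ and $q_l$ homogeneous of degree $l$. Their total is $O(\lambda^{-1/2}\|Y\|^3)=o(1)$, since $\epsilon<1/6$. The amplitude consists of terms $\lambda^{-j-l/2}q_{j,l}(Y)$ with $q_{j,l}$ homogeneous of degree $l$. In the product of the two expansions, the coefficient of $\lambda^{-j/2}$ has degree $\le3j$ and parity $j$. The remainder after $N$ terms is $O(\lambda^{-N/2}(1+\|Y\|)^{3N})$, uniformly in $k$.
\end{proof}

\section{Applications}

\subsection{Operator norm estimates}

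\begin{proof}[Proof of Theorem \ref{thm:norm}]
Proposition \ref{prop:free}(3) bounds the $L^1$ norm of $K_{\chi,\lambda}$ in either variable by a constant. By (\ref{eq:avg}), $K_{\chi,\nu,\lambda}$ is uniformly bounded on $L^1$ and on $L^\infty$.

For $x$ in a compact neighbourhood of $Z$, the map $(g,t)\mapsto\Gamma_{-t}g^{-1}x$ has rank at least $d_0+1$. By compactness,
$$
\int_G\int_Ie^{-c\lambda\dist(g^{-1}x,\Gamma_ty)^2}\,dt\,dg\le C\lambda^{-(d_0+1)/2},
$$
uniformly in such $x$ and in $y\in X$. Together with Theorem \ref{thm:decay}, this gives $|K_{\chi,\nu,\lambda}|\le C\Lambda$ everywhere. The Riesz--Thorin theorem now yields the upper bounds.

For the lower bounds, choose $x\in Z$ with $d_x=d_0$. We first show that $V_\nu$ and the polynomial ring $\C[N_x]$ share an irreducible $G_x$-module. Take $j$ such that the $\varphi_{j,k}$ span a non-zero space. Linearize the action of $G_x$ holomorphically at $x$. Let $\Sigma\subset\tilde M$ be the germ corresponding to $\C\mathcal R\oplus N_x$; it is transverse to $V_x\oplus JV_x$.

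If all the $\tilde\varphi_{j,k}$ vanished on $\Sigma$, then by (\ref{eq:gron}) they would vanish on an open set, which is impossible. So restriction to $\Sigma$ is a non-zero $G_x$-map on some copy of $V_\nu$. Since $G_x$ fixes $\mathcal R$, a suitable Taylor coefficient gives a non-zero $G_x$-map $V_\nu\to\C[N_x]$.

Consider the operator $\int_{G_x}\overline{\Xi_\nu(k)}\,k\,dk$ on $\mathcal F(N_x)$. It is a positive combination of the isotypical projectors of the $G_x$-types of $V_\nu$, so it is non-negative and non-zero. Its kernel is therefore positive at some diagonal point $(w,w)$:
$$\int_{G_x}\overline{\Xi_\nu(k)}\,e^{\psi_2(w,kw)}\,dk>0 .$$
Theorem \ref{thm:main}, with $x_1=x_2=x$ and $v_1=v_2=w$, gives the lower bound on the diagonal.

Finally, let $T:=\Pi_{\chi,\nu,\lambda}$. Then $T^*\,T\,(T^*T)=\Pi_{\chi',\nu,\lambda}$ with $\hat{\chi'}=|\hat\chi|^4$. The function $\chi'$ is supported near $0$, and $\chi'(0)>0$. By what we have proved,
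$$
c\Lambda\le\|T^*\|_{q\to\infty}\,\|T\|_{p\to q}\,\|T^*T\|_{1\to p}\le C\Lambda^{1/q+1-1/p}\,\|T\|_{p\to q}.\qedhere
$$
\end{proof}

\subsection{Semiclassical equivariant traces}

From now on $M$ need only be smooth. We write $\pi(g)u:=u\circ g^{-1}$.

Call a family of operators $A_h$ \emph{admissible} if it has the following property for every $N$. Modulo $O(h^N)$ in trace norm, $A_h$ is a finite sum of operators $h^j\Op_h(a)$, cut off to coordinate charts, with $j\ge0$ an integer and $a\in C_c^\infty$. This notion does not depend on the atlas \cite[Ch.~14]{zw}.

\begin{prop}\label{prop:semi}
If $A_h$ is admissible and $G$-invariant, then $\tr(A_hp_\nu)$ has a complete asymptotic expansion in integer powers of $h$.
\end{prop}

\begin{proof}
\emph{Step 1: reduction to abelian groups.} We use Weyl's integration formula for the Cartan subgroups of Segal \cite{se}, and recall its proof. Let $G^0$ be the identity component and let $g_0\in G$. Let $T$ be a maximal torus of the centralizer of $g_0$. Let $S$ be the closed abelian group generated by $T$ and $g_0$. Its identity component is $T$.

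The map $G^0/T\times Tg_0\to G^0g_0$, $(k,s)\mapsto ksk^{-1}$, has Jacobian
$$j(s)=\det(1-\Ad s)|_{\mathfrak t^\perp}$$
up to a fixed sign. Since $\Ad s$ is orthogonal, $j\ge0$. If $j$ vanished identically on $Tg_0$, some weight of $S$ in $\mathfrak t^\perp\otimes\C$ would be trivial, contradicting the maximality of $T$. So the map has non-zero degree. For every smooth class function $F$ we conclude that
$$\int_{G^0g_0}F=\text{const}\cdot\int_{Tg_0}F\,j .$$

Apply this to $F(g)=\overline{\Xi_\nu(g)}\tr(A_h\pi(g))$. The function $\overline{\Xi_\nu}\,j\,\mathbf 1_{Tg_0}$ is a finite linear combination of characters of $S$. It therefore suffices to expand
\begin{equation}\label{eq:ab}
\int_S\overline{\varpi(s)}\,\tr\big(\Op_h(a)\pi(s)\big)\,ds
\end{equation}
for a character $\varpi$ of $S$, and for $a$ supported over a small neighbourhood of a point $p\in M$.

\emph{Step 2: reduction to a linear action.} Let $H:=S_p$, let $\R^l$ be the normal space to the orbit at $p$, and write $\mathfrak s=\mathfrak m\oplus\mathfrak h$. Use the chart $(\theta,y)\in\mathfrak m\times\R^l\mapsto e^\theta\exp_py$. Only the elements $s=e^{\theta'}\eta$, with $\eta\in H$ and $\theta'\in\mathfrak m$ small, contribute. They act by $(\theta,y)\mapsto(\theta+\theta',\eta y)$. Write $\varpi(e^{\theta'})=e^{i\ell\cdot\theta'}$.

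The trace in (\ref{eq:ab}) is $\int\Op_h(a)(x,sx)\,dx$. The kernel of $\Op_h(a)$ is $O\big(h^{-d}(1+|x-x'|/h)^{-N}\big)$ for every $N$. So we may drop the cut-offs and integrate $\theta'$ over all of $\mathfrak m$, at the cost of $O(h^\infty)$. Fourier inversion sets the variable dual to $\theta$ equal to $-h\ell$. Thus (\ref{eq:ab}) is a constant times
$$
\int_H\overline{\varpi(\eta)}\,\tr_{L^2(\R^l)}\big(\Op_h(a_h)\pi(\eta)\big)\,d\eta,\qquad
a_h(y,\zeta):=\int a(\theta,y;-h\ell,\zeta)\,d\theta .
$$

The Bargmann transform is $O(l)$-equivariant. It maps $L^2(\R^l)$ to the holomorphic functions on $\C^l$ with weight $e^{-|z|^2/h}$. Modulo $O(h^N)$ in trace norm, it turns $\Op_h(a_h)$ into a finite sum of terms $h^jT_f$, where $T_f$ is the Toeplitz operator of some $f\in C_c^\infty(\C^l)$ \cite[Ch.~13]{zw}.

Since $H$ is abelian, it is diagonal in suitable unitary coordinates. Let $e_{\mathbf k}$ be the normalized monomials, and let $\mathcal K\subset\mathbb N^l$ index those of weight $\varpi|_H$. We are reduced to expanding
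$$
\Sigma(h):=\sum_{\mathbf k\in\mathcal K}\langle T_fe_{\mathbf k},e_{\mathbf k}\rangle .
$$

\emph{Step 3: the linear case.} By Whitney's theorem on even functions, the average of $f$ over the standard torus is $F(|z_1|^2,\dots,|z_l|^2)$ for some $F\in C_c^\infty(\R^l)$. Write
$$F(r)=\int_{\R^l}e^{-p\cdot r}\phi(\xi)\,d\xi,\qquad p_j:=1+i\xi_j,$$
with $\phi$ a Schwartz function. Put $q_j:=(1+hp_j)^{-1}$. Then
$$
\langle T_fe_{\mathbf k},e_{\mathbf k}\rangle=\frac1{\mathbf k!}\int_{\R_+^l}F(hr)\,r^{\mathbf k}e^{-\sum r_j}\,dr=\int\phi(\xi)\,q_1\cdots q_l\;q^{\mathbf k}\,d\xi .
$$

The $H$-invariant polynomials are generated by finitely many non-constant monomials $z^{\mathbf k_1},\dots,z^{\mathbf k_L}$. The polynomials of weight $\varpi|_H$ form a finitely generated $\mathbb N^l$-graded module over them. By the Hilbert--Serre theorem, there is a polynomial $R$ such that
$$
\sum_{\mathbf k\in\mathcal K}q^{\mathbf k}=R(q)\prod_{j=1}^L\big(1-q^{\mathbf k_j}\big)^{-1}.
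$$
The function $(1-q^{\mathbf k_j})/h$ is smooth for $h\in[0,1]$, and all its $h$-derivatives are polynomially bounded in $\xi$. Because $|q^{\mathbf k_j}|\le(1+h)^{-1}$, its modulus is at least $1/2$. Differentiating under the integral sign, we find that $h^L\Sigma(h)$ is smooth on $[0,1]$. Taylor's formula completes the proof.
\end{proof}

We shall apply the Proposition to the following admissible families:
\begin{itemize}
\item[(i)] $h^\beta Bf(hQ)$, for $f\in C_c^\infty(0,\infty)$;
\item[(ii)] $f(hQ)$, for $f\in C_c^\infty(\R)$ equal to $1$ near $0$;
\item[(iii)] $f(h^2\Delta)$, for $f\in C_c^\infty(\R)$.
\end{itemize}
For (iii), see \cite[Ch.~14]{zw}. For (i) and (ii), use the symbolic expansion of $g(Q)$ for a symbol $g$ on $\R$, whose remainders depend continuously on $g$ \cite[Ch.~XII, \S1]{ta}. Apply it to $g(s)=f(hs)$ in case (i), and to $g(s)=(1-f(hs))\mathbf 1_{s>0}$ in case (ii). In both cases $h^{-N}g$ is bounded in $S^N(\R)$ for every $N$, which gives the required bounds in trace norm.

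\subsection{The equivariant Weyl law}

Averaging $B$ over $G$ does not change
$$\sigma_B(\lambda):=\tr\big(B\hat\chi(\lambda-Q)p_\nu\big),$$
so we may take $B$ invariant. The next lemma is an equivariant form of Ivrii's commutator argument \cite{iv}.

\begin{lem}\label{lem:symbol}
If $\supp\chi$ is close enough to $0$, then $|\sigma_B^{(k)}(\lambda)|\le C_k\lambda^{\beta+d-k}$ for all $k\ge0$ and $\lambda\ge1$.
\end{lem}

\begin{proof}
For $k=0$, and for any $B$, this follows from the ordinary Weyl bound. Put $w_B(t):=\tr(Be^{itQ}p_\nu)$, a distribution in $t$.

Let $q$ be the principal symbol of $Q$, and let $\Phi$ now be the moment map on $T^*M$. The Casimir operator is elliptic off $\Phi^{-1}(0)$ and scalar on the range of $p_\nu$. So $w_B$ is smooth if $\mathrm{WF}(B)$ misses $\Phi^{-1}(0)$.

At a point of $\{q=1\}\cap\Phi^{-1}(0)$, the Liouville form equals $1$ on the Hamilton field $H_q$ and vanishes on the $G$-orbit. So $H_q$ is not tangent to the orbit. By the slice theorem, the orbit lies in an invariant hypersurface $L\subset\{q=1\}$ transverse to $H_q$. We obtain an invariant flow box $(-3\epsilon,3\epsilon)\times L$, in which $H_q=\partial_s$.

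By a finite microlocal partition of unity, we may assume that $\mathrm{WF}(B)$ lies over $(-\epsilon,\epsilon)\times L'$, with $L'\Subset L$ open and invariant. Solve the transport equations along $H_q$ and average over $G$. This gives an invariant operator $A$ of order $0$ such that $i[Q,A]=I$ microlocally over $(-2\epsilon,2\epsilon)\times L'$. By Egorov's theorem,
$$B\,\big(e^{itQ}Ae^{-itQ}-A-t\big)$$
is a smooth family of smoothing operators for $|t|<\epsilon$.

Multiply on the right by $e^{itQ}p_\nu$ and take traces. Since $A$ commutes with $p_\nu$, we get $t\,w_B\equiv w_{[A,B]}$ modulo $C^\infty(-\epsilon,\epsilon)$. The operator $[A,B]$ has order $\beta-1$, and its wave front set lies in that of $B$. Iterating, $\sigma_B^{(k)}=\sigma_{B_k}+\negl$ for some $B_k$ of order $\beta-k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weyl}]
\emph{Statement 1.} By (\ref{eq:donnelly}) and the min-max principle, $N_\nu(\lambda)=O(\lambda^m)$. Hence $\tr(Bf(hQ)p_\nu)=O(h^{-\beta-m})$ for $f\in C_c^\infty(0,\infty)$. For $r>0$, put $u_h(r):=h^{\beta+m-1}\sigma_B(r/h)$. Then
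\begin{equation}\label{eq:weak}
\int u_hf\,dr=h^{\beta+m}\tr\big(Bf_h(hQ)p_\nu\big),\qquad f_h(r):=\int\hat\chi(s)f(r+hs)\,ds .
\end{equation}
In the Schwartz topology, $f_h\sim\sum_jh^jf^{(j)}\int s^j\hat\chi(s)\,ds/j!$. Proposition \ref{prop:semi}, applied to (i), therefore gives
$$\int u_hf\,dr\sim\sum_{j\ge0}h^j\,U_j(f).$$

By the Banach--Steinhaus theorem, each $U_j$ is a distribution on $(0,\infty)$. Moreover, $h^{-N}\big(u_h-\sum_{j<N}h^jU_j\big)$ is bounded in $\mathcal D'(0,\infty)$. The identity $u_h(tr)=t^{\beta+m-1}u_{h/t}(r)$ shows that $U_j$ is homogeneous, so $U_j=c_j\,r^{\beta+m-1-j}$.

Multiply $u_h-\sum_{j<N}h^jU_j$ by a cut-off near $r=1$. The result is $O(h^N)$ in some Sobolev space $W^{-s}$. By Lemma \ref{lem:symbol}, it is $O(h^{m-d-1})$ in \emph{every} $W^k$. Interpolating with $k$ large, we find that it is $O(h^{N-1})$ in the sup norm. Since $N$ is arbitrary, evaluation at $r=1$ proves the expansion.

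\emph{Statement 2.} Take $B=I$, and choose $\chi$ with $\hat\chi\ge0$ and $\int\hat\chi=1$. Statement 1 gives $N_\nu(\lambda+1)-N_\nu(\lambda)=O(\lambda^{m-1})$. Consequently
$$
N_\nu(\lambda)=\int\hat\chi(s)N_\nu(\lambda-s)\,ds+O(\lambda^{m-1})=\int_{-\infty}^\lambda\sigma_I+O(\lambda^{m-1}).
$$
If $m\ge2$, we are done. If $m=1$, we get $N_\nu(\lambda)=c_0\lambda+c_1\log\lambda+O(1)$. For $f$ as in (ii), this implies
$$\tr\big(f(hQ)p_\nu\big)=\frac{c_0}{h}\int_0^\infty f+c_1\log(1/h)+O(1).$$
Proposition \ref{prop:semi} forces $c_1=0$.

\emph{Statement 3.} Put $s=h^2$ and $Q=\sqrt\Delta$. Write $e^{-h^2\Delta}=f(h^2\Delta)+g(hQ)$, where $f\in C_c^\infty(\R)$ and $g$ is a Schwartz function supported in $(0,\infty)$. Proposition \ref{prop:semi}, applied to (iii), expands the first term in integer powers of $h$.

For the second term, choose $\chi=(2\pi)^{-1/2}$ near $0$. Then $\hat\chi$ has integral one and all its higher moments vanish. As in (\ref{eq:weak}),
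$$\tr\big(g(hQ)p_\nu\big)=\int\sigma_I(\lambda)\,g(h\lambda)\,d\lambda+O(h^\infty).$$
Since $g$ vanishes near $0$, the expansion of $\sigma_I$ may be integrated term by term, and it yields only integer powers of $h$. By (\ref{eq:donnelly}), the total is $O(h^{-m})$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:weyl}]
The map $\mathcal U:=\fP(\fP^*\fP)^{-1/2}$ is an equivariant unitary isomorphism $L^2(M)\to H(X)$. By (B), $Q:=\mathcal U^*\mathfrak D\,\mathcal U$ is a classical pseudodifferential operator with principal symbol $|\xi|$.

For $\Pi_{\chi,\nu,\lambda}$, apply Theorem \ref{thm:weyl} to this $Q$ and to $B=\mathcal U^*f\,\mathcal U$, which has order $0$. For $P_{\chi,\nu,\lambda}$, apply it to $\sqrt\Delta$ and to $B=\fP^*f\,\fP$, which has order $-n/2$. Finally, $Q-\sqrt\Delta$ is bounded. By the min-max principle and (\ref{eq:donnelly}), the leading coefficient of the counting function is $C_\nu$.
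\end{proof}

\section{Index of Notation}

\begin{enumerate}
\item $n=d-1$, $m$, $X$, $\alpha$, $\omega$, $\cH$, $\Gamma_t$, $\mathfrak D$, $\Phi$, $Z$, $\fP$, $K_{\chi,\nu,\lambda}$, $b$: the opening of \S1.
\item $V_x$, $N_x$, $d_x$, $\Ve$, $E$, $\psi_2$, $\Psi_A$, $\cM_A$, $G_t$, $\mathcal T$, $A^{\rm red}_{k,t}$: \S1.1.
\item $d_0$, $\Lambda$, $N_\nu$, $C_\nu$: \S1.2.
\item $\psi$, $U(t)$, $R_k$, $\mathcal F(H)$, $W_a$: \S2.
\end{enumerate}

\end{document}
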